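# Exact asymptotics of the lifespan for the semilinear damped wave equation with Fujita critical power

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_{tt}-\Delta u+u_t=|u|^{1+2/n}$ with data $\varepsilon(f,g)$ of positive mass $M$, the lifespan is known to satisfy $c\varepsilon^{-2/n}\le\log T(\varepsilon)\le C\varepsilon^{-2/n}$. We determine $T(\varepsilon)$ itself up to a factor $1+o(1)$, in every dimension:
$$T(\varepsilon)\sim K_n\,e^{-\rho}\,(\varepsilon M)^{\gamma}\exp\Big(2\pi n\big(1+\tfrac2n\big)^{n/2}(\varepsilon M)^{-2/n}\Big).$$
Here $\gamma=\gamma(n)$ and $\rho=\rho(f,g)$ are explicit, and $K_n>0$ depends only on $n$. For data of zero mass we find the exact leading term of $\log T(\varepsilon)$. The same formulas hold for the critical Fujita heat equation.

## 1. Introduction

Let $n\ge1$, $\alpha=2/n$ and $p=1+\alpha$. We consider real solutions of
$$u_{tt}-\Delta u+u_t=|u|^p\quad\text{in }(0,T)\times\mathbb R^n,\qquad (u,u_t)|_{t=0}=\varepsilon(f,g). \tag{1.1}$$
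Let $T(\varepsilon)$ be the maximal existence time in $C([0,T);H^1)\cap C^1([0,T);L^2)$, and put $M=\int(f+g)\,dx$.

### Known results

Todorova and Yordanov [20] showed that $1+2/n$ is the critical power, and Zhang [25] proved blow-up at this power when $M>0$. For localized data with $M>0$, the best known estimate is
$$\exp(c\varepsilon^{-2/n})\le T(\varepsilon)\le\exp(C\varepsilon^{-2/n}). \tag{1.2}$$
The upper bound is due to Li and Zhou [16] for $n=1,2$ and to Nishihara [18] for $n=3$. Lai and Zhou [13] proved it in all dimensions for nonnegative compactly supported data, and Ikeda and Sobajima [10] gave a test function proof under the sign condition $M>0$. The lower bound in all dimensions is due to Ikeda and Ogawa [9]. For time-dependent damping see [8, 11].

For $M=0$ and $n=1$, Fujiwara and Georgiev [3] proved $\log T(\varepsilon)\asymp\varepsilon^{-p(p-1)}$. For the heat equation $u_t-\Delta u=|u|^p$, estimate (1.2) is due to Lee and Ni [14]; see [2] for a recent version with forcing. Torebek [21] recently proved $\log T(\varepsilon)\asymp\varepsilon^{-p(p-1)}$ for the heat equation with zero mass.

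All these results determine $\log T(\varepsilon)$ only up to a multiplicative constant. To my knowledge, even the existence of $\lim\varepsilon^{2/n}\log T(\varepsilon)$ for (1.1) was open.

### New results

Put $k=\lfloor n/2\rfloor+2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume
$$\langle x\rangle^k\big(|f|+|\nabla f|+|g|\big)\in L^2(\mathbb R^n),\qquad (f,g)\ne(0,0). \tag{H}$$
This includes all nonzero compactly supported data in $H^1\times L^2$. Let $\ell$ solve the linear problem $\ell_{tt}-\Delta\ell+\ell_t=0$ with data $(f,g)$. Define
$$a=\frac{p^{-n/2}}{4\pi},\qquad A=\frac1{\alpha a}=2\pi n\Big(1+\frac2n\Big)^{n/2},\qquad \gamma=p\int_0^{4/(n+2)^2}\frac{(1-z)^{-n/2}-1}{z}\,dz .$$

**Theorem 1.** *There is a constant $K_n\in(0,\infty)$, depending only on $n$, such that the following holds for all data satisfying (H).*

*(i) If $M>0$, the integral*
$$\rho=\int_0^\infty\Big(\frac{\|\ell(t)\|_p^p}{aM^p}-\frac1{1+t}\Big)dt$$
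*converges absolutely, and as $\varepsilon\to0^+$,*
$$T(\varepsilon)=(1+o(1))\,K_n\,e^{-\rho}\,(\varepsilon M)^\gamma\exp\big(A(\varepsilon M)^{-2/n}\big).$$

*(ii) If $M=0$, then $Q=\int_0^\infty\|\ell(t)\|_p^p\,dt$ lies in $(0,\infty)$, and*
$$\lim_{\varepsilon\to0^+}\varepsilon^{p(p-1)}\log T(\varepsilon)=A\,Q^{-2/n}.$$

*(iii) If $M<0$, then $T(\varepsilon)=\infty$ for all small $\varepsilon>0$.*

For $n=2$ one has $A=8\pi$ and $\gamma=2\log\frac43$. For $n=4$ one has $A=18\pi$ and $\gamma=\frac32\log\frac98+\frac3{16}$.

**Theorem 2.** *Let $(f,0)$ satisfy (H). Theorem 1 also holds for the lifespan of the $H^1$ solution of $u_t-\Delta u=|u|^p$, $u(0)=\varepsilon f$, with $M=\int f$, $\ell(t)=e^{t\Delta}f$, and the same constants $A,\gamma,K_n$.*

Part (i) of Theorem 1 replaces (1.2), and in particular the main theorem of [13], by an asymptotic equivalence. In part (ii), the order of magnitude appears to be new for (1.1) when $n\ge2$, and the constant for all $n$. Part (iii) is close to known results on the absorbing case [6, 7] and is included only to complete the picture. The constant $K_n$ is not given in closed form. It is characterized in (6.2) through one particular solution of the heat equation.

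### Method

The proof has three stages.

1. We derive a two-term differential equation for the mass $\int(u+u_t)\,dx$, valid while the mass is at most a small constant $\delta$ (Section 3).
2. When the mass reaches $\delta$, the rescaled solution converges to a state that does not depend on the data (Section 4).
3. The rescaled equation is a singular perturbation of the heat equation, and we prove that blow-up times converge in this limit (Section 5).

As in [13], we regard (1.1) as a perturbed heat equation. The reduction to the mass follows the renormalization and invariant manifold ideas of [1, 4, 23], and the frequency splitting goes back to Matsumura [17]. Stage 3 uses Levine's concavity method [15], together with the idea of deducing continuity of the blow-up time from blow-up of the energy; see Quittner [19]. The limit in stage 2 is a positive solution of the Fujita equation with zero initial trace. Such a solution was recently constructed by Torebek [22]; our argument does not use that construction.

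Apart from standard tools, we use only the following result.

**Critical Fujita theorem** ([5, 12, 24]). *For $p=1+2/n$, the equation $U_t-\Delta U=U^p$ has no global nonnegative mild solution with nonzero nonnegative initial value in $L^q(\mathbb R^n)$, $1\le q<\infty$.*

**Conventions.** From now on we translate time so that **the data are prescribed at $t=1$**, for both $u$ and $\ell$. Thus $u$ lives on $[1,\bar T)$ with $\bar T=T(\varepsilon)+1$. The theorems are invariant under $(\varepsilon,f,g)\mapsto(c\varepsilon,f/c,g/c)$ for $c>0$, so we assume $\|f\|_X+\|g\|_Y\le1$ in the norms defined below. Except in Section 5, the constants $C,c$ and those in $O(\cdot)$ depend only on $n$. How small $\varepsilon$ must be may depend on $(f,g)$.

## 2. Norms and linear estimates

Let $G(t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. For $t>0$ set
$$\|\phi\|_{Y_t}=t^{n/4}\big\|\langle x/\sqrt t\rangle^k\phi\big\|_2,\qquad \|\phi\|_{X_t}=\|\phi\|_{Y_t}+t^{1/2}\|\nabla\phi\|_{Y_t},$$
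and write $X=X_1$, $Y=Y_1$. The dilation $S_\lambda\phi(x)=\lambda^{n/2}\phi(\sqrt\lambda\,x)$ is an isometry $X_{\lambda t}\to X_t$ and $Y_{\lambda t}\to Y_t$. It preserves integrals, and
$$S_\lambda G(\lambda t)=G(t),\qquad |S_\lambda\phi|^p=\lambda S_\lambda(|\phi|^p).$$
A direct computation gives
$$G(t)^p=\frac at\,G(t/p). \tag{2.1}$$

Since $k>n/2+1$, we have for $0<\tau\le t$
$$\begin{gathered}
\int\langle x/\sqrt t\rangle|\phi|\,dx\le C\|\phi\|_{Y_t},\qquad \|\phi\|_{Y_t}\le(t/\tau)^{n/4}\|\phi\|_{Y_\tau},\\
\|\mathbf 1_{|x|>\sqrt t}\,\phi\|_{Y_t}\le C(\tau/t)^{1/2}\|\phi\|_{Y_\tau}.
\end{gathered} \tag{2.2}$$
In every dimension $H^1\subset L^{2p}$. Applying this to $\phi$, $\psi$ and $\langle x\rangle^k(\phi-\psi)$, and using Hölder's inequality, we get
$$\big\||\phi|^p-|\psi|^p\big\|_Y\le C(\|\phi\|_{H^1}+\|\psi\|_{H^1})^\alpha\|\phi-\psi\|_X. \tag{2.3}$$
The same estimate holds with $(L^2,H^1)$ in place of $(Y,X)$. By scaling and (2.2),
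$$\big\||\phi|^p-|\psi|^p\big\|_1+\big\||\phi|^p-|\psi|^p\big\|_{Y_t}\le\frac Ct(\|\phi\|_{X_t}+\|\psi\|_{X_t})^\alpha\|\phi-\psi\|_{X_t}. \tag{2.4}$$
We also use the elementary bound
$$\big|\partial_\xi^\beta(\xi^\nu e^{-s|\xi|^2})\big|\le Cs^{(|\beta|-|\nu|)/2}e^{-s|\xi|^2/2},\qquad |\beta|\le k,\ |\nu|\le1. \tag{2.5}$$

**Lemma 3.** *For $0<\tau<t$ let $P(t,\tau)\phi=e^{(t-\tau)\Delta}\phi-(\int\phi)\,G(t)$. Then*
$$\|P(t,\tau)\phi\|_{X_t}\le C\Big(\frac\tau{t-\tau}\Big)^{1/2}\|\phi\|_{Y_\tau}.$$

*Proof.* By scaling, take $t=1$. Plancherel's theorem and (2.5) give $\|P(1,\tau)\phi\|_X\le C(1-\tau)^{-1/2}\|\phi\|_Y$. By (2.2), this proves the claim if $\tau\ge\frac12$, or if $\phi$ is supported in $|x|>1$.

It remains to treat $\tau<\frac12$ and $\phi$ supported in $|x|\le1$. For $|y|\le1$ the mean value theorem gives $\|G(1-\tau,\cdot-y)-G(1)\|_X\le C(\tau+|y|)$. Hence, by (2.2),
$$\|P(1,\tau)\phi\|_X\le C\int(\tau+|y|)|\phi(y)|\,dy\le C\tau^{1/2}\|\phi\|_{Y_\tau}.\qquad\square$$

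**Lemma 4.** *Let $0<\tau<t$ and $c>0$. Suppose that*
$$|\partial^\beta h(\xi)|\le t^{|\beta|/2}\big(e^{-c(t-\tau)|\xi|^2}+(\tau/t)^{n/4}\big)\qquad\text{for }|\beta|\le k.$$
*Then $\|h(-i\nabla)\phi\|_{Y_t}\le C(n,c)\|\phi\|_{Y_\tau}$.*

*Proof.* By scaling, take $t=1$. By Plancherel's theorem and Leibniz's rule,
$$\|h(-i\nabla)\phi\|_Y\le C\sum_{|\beta|\le k}\big\|e^{-c(1-\tau)|\xi|^2}\widehat{x^\beta\phi}\big\|_2+C\tau^{n/4}\|\phi\|_Y.$$
The last term is at most $C\|\phi\|_{Y_\tau}$ by (2.2). The sum is at most $C\|\phi\|_Y$, which suffices by (2.2) if $\tau\ge\frac12$ or if $\phi$ is supported in $|x|>1$. If $\tau<\frac12$ and $\phi$ is supported in $|x|\le1$, the Gaussian is bounded in $L^2$ and $\|\widehat{x^\beta\phi}\|_\infty\le C\|\phi\|_1\le C\|\phi\|_{Y_\tau}$. $\square$

Let $d(s,\xi)$ solve $d_{ss}+d_s+|\xi|^2d=0$ with $d(0)=0$, $d_s(0)=1$. Let $D(s)$ be the corresponding Fourier multiplier. Then
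$$\ell(t)=D(t-1)(f+g)+D'(t-1)f,\qquad \ell_t(t)=D'(t-1)g+\Delta D(t-1)f.$$

**Lemma 5.** *For $s\ge0$ we have $(1+|\xi|)|d|\le C$, and for $|\beta|\le k$,*
$$\begin{aligned}
&\big|\partial_\xi^\beta(d-e^{-s|\xi|^2})\big|+s^{1/2}\big|\partial_\xi^\beta\big(\xi(d-e^{-s|\xi|^2})\big)\big|+|\partial_\xi^\beta d_s|\\
&\qquad\le C(1+s)^{|\beta|/2-1}\big(e^{-cs|\xi|^2}+e^{-cs}\big).
\end{aligned} \tag{2.6}$$
*The operators $D(s):Y\to X$ and $D'(s):Y\to Y$ are bounded, locally uniformly in $s\ge0$, and strongly continuous.*

*Proof.* The symbol extends to an entire function of $\zeta\in\mathbb C^n$. With $z=\zeta\cdot\zeta$ and $\omega_\pm=-\frac12\pm\sqrt{\frac14-z}$,
$$d=\frac{e^{s\omega_+}-e^{s\omega_-}}{\omega_+-\omega_-}=s\int_0^1e^{s(\vartheta\omega_++(1-\vartheta)\omega_-)}\,d\vartheta.$$
Fix a small $r>0$.

*Low frequencies.* Let $|\xi|\le r$ and $|\zeta-\xi|\le r(1+s)^{-1/2}$. Then
$$\operatorname{Re}z\ge\tfrac12|\xi|^2-\frac{3r^2}{1+s},\qquad |z|\le2|\xi|^2+\frac{2r^2}{1+s}.$$
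Also $\omega_+=-z+O(|z|^2)$, $\omega_+-\omega_-=1+O(|z|)$ and $\operatorname{Re}\omega_-\le-\frac12$. For small $r$, the real parts of $s\omega_+$ and $-sz$ are therefore at most $1-s|\xi|^2/4$. Hence
$$|d-e^{-sz}|+|d_s|\le C(|z|+s|z|^2)e^{-s|\xi|^2/4}+Ce^{-s/2}\le\frac{C}{1+s}e^{-s|\xi|^2/8}.$$
An extra factor $s^{1/2}|\zeta|\le1+s^{1/2}|\xi|$ is absorbed by decreasing the constant in the exponent. Cauchy's estimates now give (2.6) for $|\xi|\le r$.

*Other frequencies.* In a fixed complex neighbourhood of $\{r\le|\xi|\le1\}$, the real parts of both roots are bounded above by a negative constant. There we use the integral formula and Cauchy's estimates. For $|\xi|\ge1$ we differentiate $d=e^{-s/2}\sin(s\omega)/\omega$, where $\omega=(|\xi|^2-\frac14)^{1/2}$ has bounded derivatives of every positive order. In both regions,
$$|\partial_\xi^\beta d|+|\partial_\xi^\beta(\xi d)|+|\partial_\xi^\beta d_s|\le Ce^{-cs}.$$
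Together with (2.5), this gives (2.6) for $|\xi|\ge r$.

The remaining assertions follow from these bounds, Plancherel's theorem and dominated convergence. $\square$

Let $1\le\tau<t$ and $s=t-\tau$. Then $t/\tau\le1+s\le t$, so $e^{-cs}\le C(\tau/t)^{n/4}$. Lemmas 4 and 5 yield
$$\|(D(s)-e^{s\Delta})\phi\|_{X_t}\le\frac{C(t/s)^{1/2}}{1+s}\|\phi\|_{Y_\tau},\qquad \|D'(s)\phi\|_{Y_t}\le\frac C{1+s}\|\phi\|_{Y_\tau}. \tag{2.7}$$
In particular,
$$\Big\|D(t-1)\phi-\Big(\int\phi\Big)G(t)\Big\|_{X_t}\le Ct^{-1/2}\|\phi\|_Y\qquad(t\ge1).$$
For $t\ge2$ this follows from (2.7) and Lemma 3, and for $t\le2$ from the boundedness of $D(s):Y\to X$.

Apply this estimate to $f+g$ and to each $\partial_jf$, writing $\Delta Df=\sum_j\partial_jD\partial_jf$. Apply the second estimate of (2.7) to $f$, $\nabla f$ and $g$. We obtain
$$\|\ell(t)-MG(t)\|_{X_t}+\|\ell_t(t)\|_{Y_t}\le Ct^{-1/2}\qquad(t\ge1). \tag{2.8}$$
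By (2.1) and (2.4),
$$\Big|\|\ell(t)\|_p^p-\frac{a|M|^p}{t}\Big|\le Ct^{-3/2}.$$
So the integrals defining $\rho$ and $Q$ converge absolutely. Also $\int_1^2\|\ell\|_p^p\,dt>0$, since $(f,g)\ne(0,0)$.

## 3. The evolution of the mass

By (2.3) and Lemma 5, Picard iteration for
$$u(t)=\varepsilon\ell(t)+\int_1^tD(t-\tau)|u(\tau)|^p\,d\tau \tag{3.1}$$
gives local well-posedness in both $H^1\times L^2$ and $X\times Y$. The two lifespans agree, by the bound $\||u|^p\|_Y\le C\|u\|_{H^1}^\alpha\|u\|_X$ and Gronwall's lemma. If $\bar T<\infty$, then $\|u(t)\|_{H^1}$ is unbounded, because a bound on it also bounds $\|u_t\|_2$ through (3.1).

For $1\le t<\bar T$ define
$$m(t)=\varepsilon M+\int_1^t\|u(\tau)\|_p^p\,d\tau,\qquad N(t)=\max_{1\le\tau\le t}\|u(\tau)\|_{X_\tau}.$$
The function $m$ is the mass $\int(u+u_t)\,dx$. It is $C^1$ and nondecreasing. We rewrite (3.1) as
$$u(t)=m(t)G(t)+\int_1^tP(t,\tau)|u(\tau)|^p\,d\tau+R(t), \tag{3.2}$$
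where
$$R=\varepsilon(\ell-MG)+R_1,\qquad R_1(t)=\int_1^t\big(D(t-\tau)-e^{(t-\tau)\Delta}\big)|u(\tau)|^p\,d\tau.$$
By (2.4) and (2.7), splitting the integral at $t/2$,
$$\|R_1(t)\|_{X_t}\le CN(t)^p\int_1^t\Big(\frac t{t-\tau}\Big)^{1/2}\frac{d\tau}{\tau(1+t-\tau)}\le Ct^{-1/2}N(t)^p. \tag{3.3}$$
Put $\kappa(t,\tau)=\tau^{-1/2}(t-\tau)^{-1/2}$. Lemma 3 and (2.4) give
$$\big\|P(t,\tau)(|\phi|^p-|\psi|^p)\big\|_{X_t}\le C\kappa(t,\tau)(\|\phi\|_{X_\tau}+\|\psi\|_{X_\tau})^\alpha\|\phi-\psi\|_{X_\tau}. \tag{3.4}$$
By scaling,
$$\int_0^t\kappa(t,\tau)\Big(1+\log\frac t\tau\Big)d\tau=C,\qquad \int_0^t\kappa(t,\tau)\tau^{-1/4}\,d\tau=Ct^{-1/4}. \tag{3.5}$$

We fix $\delta\in(0,1)$ **depending only on $n$**, small enough for the finitely many conditions below. The constants $C$ in those conditions do not depend on $\delta$. We take $\varepsilon\le\delta$ and write $m_+=\max(m,0)$.

**Lemma 6.** *If $t<\bar T$ and $m(t)\le\delta$, then*
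$$N(t)+t^{1/2}\|R(t)\|_{X_t}\le C\big(\varepsilon+m_+(t)\big).$$
*In particular, if $m\le\delta$ on $[1,\bar T)$, then $\bar T=\infty$.*

*Proof.* By monotonicity, $|m|\le\varepsilon|M|+m_+(t)$ on $[1,t]$. So (2.8) and (3.2)–(3.5) give
$$N\le C_0(\varepsilon+m_++N^p)$$
on $[1,t]$, with $C_0\ge1$. Choose $\delta$ so that $C_0(5C_0\delta)^\alpha\le\frac12$. Then $N\le5C_0\delta$ implies $N\le2C_0(\varepsilon+m_+)\le4C_0\delta$. Since $N(1)\le\varepsilon$, continuity gives the bound on $N$. The bound on $R$ follows from (2.8) and (3.3). $\square$

**Proof of Theorem 1(iii).** Let $M<0$, and suppose $m(t_1)=0$ for some $t_1<\bar T$. Then $N(t_1)\le C\varepsilon$. Put $Z=\max_{1\le t\le t_1}t^{1/4}\|u(t)\|_{X_t}$. For $1\le t\le t_1$, (2.4) gives
$$|m(t)|=\int_t^{t_1}\|u\|_p^p\,d\tau\le C\varepsilon^\alpha Zt^{-1/4}.$$
By (3.2), (3.4), (3.5) and Lemma 6, $Z\le C\varepsilon^\alpha Z+C\varepsilon$. Thus $Z\le C\varepsilon$, and so $\varepsilon|M|=|m(1)|\le C\varepsilon^p$. This is false for small $\varepsilon$. Hence $m<0$ on $[1,\bar T)$, and $\bar T=\infty$. $\square$

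From now on $M\ge0$. Put
$$L=|\log\varepsilon|^2,\qquad t_0=e^L.$$

**Lemma 7.** *For small $\varepsilon$ we have $t_0<\bar T$, and*
$$m(t)=\varepsilon M+\varepsilon^p\int_1^t\|\ell\|_p^p\,d\tau+O(\varepsilon^{p+\alpha}L^2)\qquad(1\le t\le t_0).$$
*In particular $m(t_0)\to0$ as $\varepsilon\to0$, and $m(t)\ge m(2)\ge\varepsilon^{2p}$ for $2\le t<\bar T$.*

*Proof.* As long as $t\le t_0$ and $m(t)\le(M+1)\varepsilon$, Lemma 6 gives $N(t)\le C\varepsilon$. Then (2.4) gives $m(t)-\varepsilon M\le C\varepsilon^pL\le\varepsilon/2$. By continuity, $t_0<\bar T$ and these bounds hold on all of $[1,t_0]$.

By (3.2),
$$u-\varepsilon\ell=(m-\varepsilon M)G+\int_1^tP(t,\tau)|u|^p\,d\tau+R_1,$$
so $\|u-\varepsilon\ell\|_{X_t}\le C\varepsilon^pL$ on $[1,t_0]$. By (2.4), $\big|\|u\|_p^p-\varepsilon^p\|\ell\|_p^p\big|\le C\varepsilon^{p+\alpha}L/t$. Integrating proves the lemma. $\square$

**Lemma 8.** *Let $\theta=\alpha\min(1,\alpha)$ and let $\varepsilon$ be small. If $t_0\le t<\bar T$ and $m(t)\le\delta$, then*
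$$t\,m'(t)=a\,m(t)^p\Big(1+a\gamma\,m(t)^\alpha+O\big(m(t)^{\alpha+\theta}\big)\Big).$$

*Proof.* Fix $t$, and write $m$ without an argument for $m(t)$. For small $\varepsilon$, Lemma 7 gives
$$t^{-1/8}\le e^{-L/8}\le\varepsilon^{4p^2}\le m^{2p}. \tag{3.6}$$

*Step 1: first approximation.* Put
$$Z=\max_{1\le\tau\le t}\frac{\|u(\tau)\|_{X_\tau}}{m+\tau^{-1/4}}.$$
For $\tau\le t$ we have $0\le m(\tau)\le m$, $N(\tau)\le C\delta$ and $\|R(\tau)\|_{X_\tau}\le C\tau^{-1/2}$. So (3.2), (3.4) and (3.5) give $Z\le C+C\delta^\alpha Z$, and hence $Z\le C$.

It follows that $\|u(\tau)\|_{X_\tau}^p\le C(m^p+\tau^{-1/4})$. Using (3.2) again,
$$\|u(\tau)-m(\tau)G(\tau)\|_{X_\tau}\le C(m^p+\tau^{-1/4})\qquad(1\le\tau\le t).$$
For $\sqrt t\le\tau\le t$, (3.6) gives $\tau^{-1/4}\le m^{2p}$. On this range $\|u(\tau)\|_{X_\tau}\le Cm$, and so $m-m(\tau)\le Cm^p\log(t/\tau)$. Therefore
$$\|u(\tau)-mG(\tau)\|_{X_\tau}\le Cm^p\Big(1+\log\frac t\tau\Big)\qquad(\sqrt t\le\tau\le t). \tag{3.7}$$

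*Step 2: second approximation.* Let $W(t)=\int_0^tP(t,\tau)G(\tau)^p\,d\tau$. By (3.4) this integral converges in $X_t$, and by scaling $S_tW(t)=W(1)$.

We compare the integral in (3.2) with $m^pW(t)$. The range $\tau\le\sqrt t$ contributes at most $C\int_0^{\sqrt t}\kappa(t,\tau)\,d\tau\le Ct^{-1/4}$ to each. On $[\sqrt t,t]$ we use (3.4), (3.5) and (3.7). With (3.6), this gives
$$\|u(t)-mG(t)-m^pW(t)\|_{X_t}\le Cm^{p+\alpha}+Ct^{-1/4}\le Cm^{p+\alpha}.$$
Thus $S_tu(t)=m(G(1)+h)$, where $\|h-m^\alpha W(1)\|_X\le Cm^{2\alpha}$.

*Step 3: expansion.* For $y\ge0$ and $b\in\mathbb R$, the quantity $\big||y+b|^p-y^p-py^\alpha b\big|$ is at most $C|b|^p$ if $p\le2$. It is at most $C(y+|b|)b^2$ in the remaining case $p=3$. Since $X\subset L^1\cap L^{2p}$,
$$tm'(t)=\|S_tu(t)\|_p^p=m^p\Big(a+pm^\alpha\int G(1)^\alpha W(1)\,dx+O(m^{\alpha+\theta})\Big).$$
Put $q=1-1/p=\alpha/p=2/(n+2)$. By (2.1) and the semigroup property,
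$$W(1)=a\int_0^1\big(G(1-q\tau)-G(1)\big)\frac{d\tau}\tau.$$
We have $\int G(1)^\alpha G(\sigma)\,dx=(4\pi)^{-1}(1+\alpha\sigma)^{-n/2}$ and $1+\alpha(1-q\tau)=p(1-q^2\tau)$. Hence
$$p\int G(1)^\alpha W(1)\,dx=pa^2\int_0^1\big((1-q^2\tau)^{-n/2}-1\big)\frac{d\tau}\tau=a^2\gamma.\qquad\square$$

For small $\delta$, Lemma 8 gives $tm'\ge\frac a2m^p$ as long as $t\ge t_0$ and $m\le\delta$. If $m$ stayed below $\delta$, Lemma 6 would give $\bar T=\infty$, and this inequality would force $m\to\infty$. So there is a first time
$$\lambda=\lambda_\varepsilon\in(t_0,\bar T)\qquad\text{with}\qquad m(\lambda)=\delta.$$

For $y>0$ define
$$\Phi(y)=Ay^{-\alpha}+\gamma\log y,\qquad\text{so that}\qquad \Phi'(y)=-\frac{1-a\gamma y^\alpha}{ay^p}.$$
Note that $\Phi(y)\to+\infty$ as $y\to0^+$. On $[t_0,\lambda]$, Lemma 8 and $\theta\le\alpha$ give
$$\Big|\frac d{dt}\big(\log t+\Phi(m(t))\big)\Big|\le\frac{Cm^{\alpha+\theta}}t\le Cm^{\theta-1}m'.$$
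Integrating,
$$\big|\log t_2+\Phi(m(t_2))-\log t_1-\Phi(m(t_1))\big|\le Cm(t_2)^\theta\qquad(t_0\le t_1\le t_2\le\lambda). \tag{3.8}$$
Since $m(t_0)\to0$, this shows in particular that $\lambda/t_0\to\infty$.

## 4. Convergence to a universal solution

Define
$$v_\varepsilon(t)=S_\lambda u(\lambda t)\quad\text{for }1/\lambda\le t<\bar T/\lambda,\qquad v_\varepsilon(t)=0\quad\text{for }0<t<1/\lambda.$$
For $t\ge1/\lambda$, this function solves
$$\mu v_{tt}+v_t-\Delta v=|v|^p \tag{4.1}$$
with $\mu=1/\lambda$.

**Proposition 9.** *There are a function $U:(0,1]\to X$ and a number $\Lambda\in\mathbb R$, both depending only on $n$, such that $U\ge0$, $\int U(1)\,dx=\delta$, and as $\varepsilon\to0$:*

*(a) $v_\varepsilon(1)\to U(1)$ in $X$;*

*(b) $\log\lambda-\log t_0-\Phi(m(t_0))\to\Lambda$;*

*(c) $\sqrt\mu\,\|\partial_tv_\varepsilon(1)\|_2\to0$.*

*Proof.* (a) By Lemma 6, $\|v_\varepsilon(t)\|_{X_t}\le C_1\delta$ on $(0,1]$, with $C_1=C_1(n)$. Let $\mathcal V$ be the set of strongly measurable $v:(0,1]\to X$ that satisfy this bound at every $t$. It is complete for the distance given by
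$$\|v\|_*=\sup_{0<t\le1}t^{1/4}\|v(t)\|_{X_t}.$$
For $v\in\mathcal V$ put
$$\mathcal Fv(t)=\Big(\delta-\int_t^1\|v\|_p^p\,d\tau\Big)G(t)+\int_0^tP(t,\tau)|v(\tau)|^p\,d\tau.$$
By (2.4), (3.4), (3.5) and $\int_t^1\tau^{-5/4}d\tau\le4t^{-1/4}$,
$$\|\mathcal Fv-\mathcal Fw\|_*\le C\delta^\alpha\|v-w\|_*\le\tfrac12\|v-w\|_*\qquad(v,w\in\mathcal V). \tag{4.2}$$
We do not need $\mathcal F$ to map $\mathcal V$ into itself.

Rescaling (3.2) shows that $v_\varepsilon-\mathcal Fv_\varepsilon$ equals $S_\lambda R(\lambda t)$ for $1/\lambda\le t\le1$. This has $X_t$ norm at most $C(\lambda t)^{-1/2}$. For $t<1/\lambda$ the difference equals $-\varepsilon MG(t)$. Hence $\|v_\varepsilon-\mathcal Fv_\varepsilon\|_*\le C\lambda^{-1/4}$, and (4.2) gives
$$\|v_\varepsilon-v_{\varepsilon'}\|_*\le C\big(\lambda_\varepsilon^{-1/4}+\lambda_{\varepsilon'}^{-1/4}\big).$$
So $v_\varepsilon$ converges in $\mathcal V$ to some $U$ with $U=\mathcal FU$. By (4.2), $\mathcal F$ has at most one fixed point in $\mathcal V$. Since $\mathcal F$ and $\mathcal V$ depend only on $n$, so does $U$.

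(b) Put $m_U(t)=\delta-\int_t^1\|U\|_p^p\,d\tau$. This equals $\int U(t)\,dx$, because $P(t,\tau)\phi$ has integral zero.

Fix $t\in(0,1]$. For small $\varepsilon$ we have $\lambda t\ge t_0$, and
$$m(\lambda t)=\delta-\int_t^1\|v_\varepsilon\|_p^p\,d\tau\longrightarrow m_U(t).$$
By (3.8) with $(t_1,t_2)=(\lambda t,\lambda)$,
$$|\Phi(m(\lambda t))+\log t-\Phi(\delta)|\le C.$$
Hence $m_U(t)>0$, and the same inequality holds with $m_U(t)$ in place of $m(\lambda t)$. Thus $\Phi(m_U(t))\to\infty$ as $t\to0$, which means $m_U(t)\to0$.

Consequently $m_U(t)=\int_0^t\|U\|_p^p\,d\tau$, and the equation $U=\mathcal FU$ becomes the following identity in $L^1$:
$$U(t)=\int_0^te^{(t-\tau)\Delta}|U(\tau)|^p\,d\tau.$$
In particular $U\ge0$.

Now let $\Lambda_\varepsilon=\log\lambda-\log t_0-\Phi(m(t_0))$. By (3.8) with $(t_1,t_2)=(t_0,\lambda t)$,
$$\limsup_{\varepsilon\to0}\big|\Lambda_\varepsilon+\log t+\Phi(m_U(t))\big|\le Cm_U(t)^\theta.$$
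So the upper and lower limits of $\Lambda_\varepsilon$ are finite and differ by at most $2Cm_U(t)^\theta$. Letting $t\to0$, we conclude that both of the following limits exist, and that they are finite and equal:
$$\lim_{\varepsilon\to0}\Lambda_\varepsilon=-\lim_{t\to0}\big(\log t+\Phi(m_U(t))\big)=:\Lambda.$$
The second expression depends only on $n$.

(c) Differentiate (3.1) and use (2.4), (2.7), (2.8) and $N(\lambda)\le C$. This gives
$$\sqrt\mu\,\|\partial_tv_\varepsilon(1)\|_2\le\lambda^{1/2}\|u_t(\lambda)\|_{Y_\lambda}\le C\varepsilon+C\lambda^{1/2}\int_1^\lambda\frac{d\tau}{\tau(1+\lambda-\tau)}\le C\varepsilon+\frac{C\log\lambda}{\lambda^{1/2}},$$
which tends to zero. $\square$

## 5. Convergence of blow-up times

In this section the initial time is $0$, and constants may depend on the limiting solution and on the time interval. The heat equation $U_t-\Delta U=|U|^p$ is locally well posed in $H^1$, by the unweighted form of (2.3). If its lifespan is finite, then $\|U(t)\|_{H^1}\to\infty$ at that time.

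**Proposition 10.** *Let $U$ be the maximal $H^1$ solution of $U_t-\Delta U=|U|^p$, $U(0)=U_0$, and suppose its lifespan $T_*$ is finite. Let $v_j$ be maximal energy solutions of (4.1) with $\mu=\mu_j\to0^+$, and let $T_j$ be their lifespans. If*
$$\|v_j(0)-U_0\|_{H^1}+\sqrt{\mu_j}\,\|\partial_tv_j(0)\|_2\to0,$$
*then $T_j\to T_*$.*

*Proof.* We drop the index $j$ from $v$ and $\mu$.

*Step 1: convergence before $T_*$.* Put $d_\mu(t,\xi)=d(t/\mu,\sqrt\mu\,\xi)$ and $b_\mu=d_\mu+\mu\partial_td_\mu$. Let $D_\mu,B_\mu$ be the corresponding multipliers. Then
$$v(t)=v^0(t)+\int_0^tD_\mu(t-\tau)|v(\tau)|^p\,d\tau,\qquad v^0(t)=B_\mu(t)v(0)+\mu D_\mu(t)v_t(0).$$
By Lemma 5,
$$(1+\sqrt\mu|\xi|)|d_\mu|\le C,\qquad (1+\sqrt t|\xi|)\big|d_\mu-e^{-t|\xi|^2}\big|+\mu|\partial_td_\mu|\le\frac{C\mu}{\mu+t}. \tag{5.1}$$
Also $b_\mu(0)=1$ and $\partial_tb_\mu=-|\xi|^2d_\mu$. Hence
$$\big|b_\mu-e^{-t|\xi|^2}\big|\le C\min\Big(t|\xi|^2,\frac\mu{\mu+t}\Big)\le C\min(1,\sqrt\mu|\xi|),$$
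$$\sqrt\mu\,|\partial_tb_\mu|\le C|\xi|\min(1,\sqrt\mu|\xi|).$$
These bounds, the hypothesis on the data and dominated convergence give
$$\sup_{t\ge0}\big(\|v^0(t)-e^{t\Delta}U_0\|_{H^1}+\sqrt\mu\,\|\partial_tv^0(t)\|_2\big)\to0.$$

Fix $t_1<T_*$. As long as $t\le t_1$, $t<T_j$ and $\|v-U\|_{H^1}\le1$ on $[0,t]$, (5.1) gives
$$\|v(t)-U(t)\|_{H^1}\le o(1)+C\int_0^{t_1}\frac{\mu\,ds}{s^{1/2}(\mu+s)}+C\int_0^t\frac{\|v(\tau)-U(\tau)\|_{H^1}}{(t-\tau)^{1/2}}\,d\tau.$$
The first integral is at most $\pi\sqrt\mu$. The singular Gronwall inequality and a continuity argument show that $T_j>t_1$ for large $j$, and that $v\to U$ in $C([0,t_1];H^1)$.

By (5.1), the Duhamel term contributes at most $C\sqrt\mu\log(1+t_1/\mu)$ to $\sqrt\mu\,\|v_t(t_1)\|_2$. Therefore
$$\|v(t_1)-U(t_1)\|_{H^1}+\sqrt\mu\,\|v_t(t_1)\|_2\to0. \tag{5.2}$$
Since $t_1<T_*$ was arbitrary, $\liminf T_j\ge T_*$.

*Step 2: the energy of $U$.* Let
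$$E(\phi)=\frac12\|\nabla\phi\|_2^2-\frac1{p+1}\int|\phi|^p\phi\,dx.$$
Since $|U|^p\in C([0,T_*);L^2)$, both $U_t$ and $\Delta U$ belong to $L^2_{\rm loc}([0,T_*);L^2)$. Hence
$$E(U(s))-E(U(t))=\int_s^t\|U_t\|_2^2\,d\tau\qquad(0\le s\le t<T_*).$$
The Gagliardo–Nirenberg inequality reads $\|\phi\|_{p+1}^{p+1}\le C\|\nabla\phi\|_2\|\phi\|_2^p$. With $E(U(t))\le E(U_0)$, it gives $\|\nabla U\|_2^2\le C(1+\|U\|_2^{2p})$. So $\|U(t)\|_2\to\infty$ as $t\to T_*$.

By the Cauchy–Schwarz inequality,
$$\|U(t)\|_2^2\le2\|U(s)\|_2^2+2(T_*-s)\big(E(U(s))-E(U(t))\big).$$
Thus $E(U(t))\to-\infty$. Divide by $|E(U(t))|$, let $t\to T_*$, and then let $s\to T_*$. We obtain
$$\lim_{t\to T_*}\frac{\|U(t)\|_2^2}{|E(U(t))|}=0. \tag{5.3}$$

*Step 3: concavity.* Fix $H>0$. By (5.3) there is $t_1<T_*$ with
$$E(U(t_1))<0,\qquad \frac{\|U(t_1)\|_2^2}{|E(U(t_1))|}<\frac{\alpha^2H}8. \tag{5.4}$$
Suppose that $T_j>t_1+H$ along a subsequence. Put
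$$w(t)=v(t_1+t),\qquad \sigma=\frac{\alpha H}4,\qquad \eta=-\mu\|w_t(0)\|_2^2-2E(w(0)).$$
By (5.2), $\eta\to2|E(U(t_1))|>0$, so we may assume $\eta>0$. The energy identity for (4.1) is
$$\mu\|w_t\|_2^2+2E(w)+2\int_0^t\|w_t\|_2^2\,d\tau=-\eta. \tag{5.5}$$
On $[0,H]$ define
$$\Psi(t)=\mu\|w\|_2^2+\int_0^t\|w\|_2^2\,d\tau+(H-t)\|w(0)\|_2^2+\eta(t+\sigma)^2,$$
$$J(t)=\mu\|w_t\|_2^2+\int_0^t\|w_t\|_2^2\,d\tau+\eta.$$
Then $\Psi$ is positive, and it is $C^2$ because $w_{tt}\in C([0,H];H^{-1})$. We have
$$\tfrac12\Psi'=\mu(w,w_t)_{L^2}+\int_0^t(w,w_t)_{L^2}\,d\tau+\eta(t+\sigma),$$
so $(\Psi')^2\le4\Psi J$ by the Cauchy–Schwarz inequality. By the equation and (5.5),
$$\begin{aligned}
\Psi''&=2\mu\|w_t\|_2^2-2\|\nabla w\|_2^2+2\int|w|^pw\,dx+2\eta\\
&=(p+3)\big(\mu\|w_t\|_2^2+\eta\big)+2(p+1)\int_0^t\|w_t\|_2^2\,d\tau+(p-1)\|\nabla w\|_2^2\\
&\ge(p+3)J.
\end{aligned}$$
Thus $\Psi\Psi''\ge(1+\frac\alpha4)(\Psi')^2$, which means that $\Psi^{-\alpha/4}$ is concave. Its tangent line at $0$ is therefore positive at $H$. This says $\sigma\Psi'(0)<\Psi(0)$, that is,
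$$2\sigma\mu\,(w(0),w_t(0))_{L^2}+\eta\sigma^2<(\mu+H)\|w(0)\|_2^2.$$
Passing to the limit with (5.2) gives $2|E(U(t_1))|\sigma^2\le H\|U(t_1)\|_2^2$. This contradicts (5.4).

Hence $\limsup T_j\le T_*+H$ for every $H>0$. $\square$

## 6. Proof of the theorems

**Proof of Theorem 1(i) and (ii).** Continue the function $U$ of Proposition 9 beyond $t=1$ as the maximal $H^1$ solution of $U_t-\Delta U=|U|^p$. It stays nonnegative by Duhamel's formula, and $U(1)\ne0$. By the critical Fujita theorem it blows up at a finite time $T_*>1$, which depends only on $n$.

By Proposition 9(a) and (c), Proposition 10 applies, with initial time $1$, to $v_\varepsilon$ along every sequence $\varepsilon\to0$. Hence $\bar T/\lambda\to T_*$. Together with Proposition 9(b), this gives
$$\log T(\varepsilon)=\log K_n+L+\Phi(m(t_0))+o(1), \tag{6.1}$$
where
$$K_n=T_*e^\Lambda=\lim_{t\to0}\frac{T_*}t\exp\Big(-\Phi\Big(\int U(t,x)\,dx\Big)\Big)\in(0,\infty). \tag{6.2}$$

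(i) Let $M>0$. By the definition of $\rho$, $\int_1^{t_0}\|\ell\|_p^p\,dt=aM^p(L+\rho+o(1))$. Since $\varepsilon^\alpha L^2\to0$, Lemma 7 gives
$$m(t_0)=\varepsilon M\Big(1+a(\varepsilon M)^\alpha\big(L+\rho+o(1)\big)\Big).$$
Expand $\Phi$, using $\alpha aA=1$ and again $\varepsilon^\alpha L^2\to0$:
$$\Phi(m(t_0))=A(\varepsilon M)^{-\alpha}-L-\rho+\gamma\log(\varepsilon M)+o(1).$$
The terms $L$ cancel in (6.1), and we obtain
$$\log T(\varepsilon)=A(\varepsilon M)^{-2/n}+\gamma\log(\varepsilon M)+\log K_n-\rho+o(1).$$

(ii) Let $M=0$. Lemma 7 gives $m(t_0)=\varepsilon^p(Q+o(1))$. Both $L$ and $\log m(t_0)$ are $o(\varepsilon^{-p\alpha})$. So (6.1) gives $\varepsilon^{p\alpha}\log T(\varepsilon)\to AQ^{-\alpha}$. $\square$

**Proof of Theorem 2.** The local theory at the start of Section 3 holds for the heat equation in $H^1$ and in $X$, by (2.3), (2.5) and the singular Gronwall inequality. Identity (3.2) holds with $R_1=0$. The estimate $\|\ell(t)-MG(t)\|_{X_t}\le Ct^{-1/2}$ follows from Lemma 3 for $t\ge2$, and from $f\in X$ for $t\le2$.

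Section 3 and parts (a) and (b) of Proposition 9 use nothing else about the equation, so they apply unchanged. Choose $\delta$ and $C_1$ to work for both equations. Then $\mathcal F$ and $\mathcal V$ are the same for both, and so are $U$, $\Lambda$ and $T_*$.

Proposition 10 also holds with $\mu_j=0$, assuming only $v_j(0)\to U_0$ in $H^1$. Step 1 is then ordinary continuous dependence, Step 2 is unchanged, and Step 3 holds with the terms containing $\mu$ deleted. Thus (6.1) holds with the same $K_n$, and the computation above completes the proof. $\square$
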